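\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Rr}{\mathbb R}
\newcommand{\Zz}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Hh}{\mathcal H}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Der}{\mathfrak D}
\renewcommand{\gg}{\mathfrak g}
\renewcommand{\d}{\mathrm d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Ulam stability for symmetries of quantum lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that extensive charges of a quantum spin system which almost satisfy the relations of a compact Lie algebra can always be corrected to exact ones, uniformly in the volume, if and only if the centre has dimension at most one. We also prove stability and rigidity for locality preserving actions of compact groups and of amenable groups.
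\end{abstract}
\maketitle

\section*{Introduction}

A \textbf{spin system} consists of a finite or countable metric space $\Lambda$, whose closed balls satisfy a growth condition
\[ |B(x,r)|\le c_0(1+r)^\nu, \]
and a full matrix algebra $\A_x$ for each $x\in\Lambda$. No bound is imposed on the sizes of the matrices. For $X\subset\Lambda$, let $\A_X$ be the $C^*$-tensor product of the $\A_x$, $x\in X$, and let $E_X$ be the trace preserving conditional expectation from $\A=\A_\Lambda$ onto $\A_X$. The elements of $\A_X$ with $X$ finite are called \textbf{local}. For $A\in\A$, a linear map $T$ from the local elements to $\A$, and $\kappa>0$, set
\begin{align*}
|A|_{x,\kappa}&=\|A\|+\sup_{r\ge0}e^{\kappa r}\|A-E_{B(x,r)}A\|,\\
\|T\|_\kappa&=\sup\{|TA|_{x,\kappa}: x\in\Lambda,\ A\in\A_x,\ \|A\|\le1\}.
\end{align*}
All derivations and automorphisms are assumed to commute with $*$, and derivations are defined on the local elements.

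The derivations of finite norm are the \textbf{extensive charges}, or Hamiltonians, with exponentially decaying interactions. Indeed, if self-adjoint $\Phi_X\in\A_X$ satisfy $\sum_{X\ni x}\|\Phi_X\|e^{\kappa\diam X}\le K$ for all $x$, then $D=i\sum_X\ad\Phi_X$ has $\|D\|_\kappa\le 6K$. A converse is formula \eqref{eq:density} below. The commutator of two such derivations has finite norm at every smaller rate, so a linear map $\rho$ from a Lie algebra $\gg$ to these derivations has a \textbf{defect}
\[ R_\rho(\xi,\eta)=[\rho(\xi),\rho(\eta)]-\rho([\xi,\eta]). \]
We fix a norm on $\gg$, and norms of $\rho$ and $R_\rho$ are suprema over unit vectors. In this setting the \emph{stability problem} of Ulam \cite{Ulam} reads:
\begin{itemize}
\item Is every $\rho$ with small defect close to a homomorphism, with bounds that do not depend on the size of the system?
\end{itemize}
We call $\gg$ \textbf{stable} if, for all $c_0,\nu,K$ and $\kappa>\kappa'>0$, there are $\varepsilon_*,C>0$ with the following property. On any spin system with these growth constants, if $\|\rho\|_\kappa\le K$ and $\|R_\rho\|_\kappa\le\varepsilon\le\varepsilon_*$, then there is a homomorphism $\rho'$ with $\|\rho'-\rho\|_{\kappa'}\le C\varepsilon$. Our main result solves the problem for all compact Lie algebras:

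\begin{theorem}\label{thm:main}
The Lie algebra of a compact Lie group is stable if and only if its centre has dimension at most one. If the centre is larger, there are finite range maps $\rho$ on rings of qubits, of bounded norm and with defect tending to zero, whose distance to the homomorphisms does not tend to zero at any rate $\kappa'>0$.
\end{theorem}

For example, take $\gg=\mathfrak{su}(2)\oplus\Rr$. The theorem says that a Hamiltonian with an approximate $SU(2)$ symmetry is a small perturbation of one with an exact $SU(2)$ symmetry. The case $\gg=\Rr^2$ says that this is false for a single approximately conserved charge. So Lin's theorem on almost commuting matrices \cite{Lin} fails for local Hamiltonians.

There is a companion result for groups, which covers discrete symmetries as well. Families of automorphisms $\alpha_g$ are always assumed to be pointwise continuous, i.e., $g\mapsto\alpha_gA$ is continuous for each $A\in\A$.

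\begin{theorem}\label{thm:groups}
Given $c_0,\nu,K$ and $\kappa>\kappa'>0$, there are $\varepsilon_*,C>0$ such that the following holds for all $\varepsilon\le\varepsilon_*$, all spin systems with these growth constants, and all groups $G$ which are compact, or discrete and amenable.
\begin{enumerate}[(i)]
\item If $\|\alpha_g\|_\kappa\le K$ and $\|\alpha_g\alpha_h-\alpha_{gh}\|_\kappa\le\varepsilon$ for all $g,h\in G$, then there is an action $\beta$ of $G$ with $\|\beta_g-\alpha_g\|_{\kappa'}\le C\varepsilon$ for all $g$.
\item If $\alpha$ and $\beta$ are actions with $\|\alpha_g\|_\kappa,\|\beta_g\|_\kappa\le K$ and $\|\alpha_g-\beta_g\|_\kappa\le\varepsilon$ for all $g$, then $\beta_g=\phi^{-1}\alpha_g\phi$, where $\phi$ is the time one flow of a continuous path of derivations with $\|D(t)\|_{\kappa'}\le C\varepsilon$.
\end{enumerate}
\end{theorem}

For unitary operators and the operator norm, (i) is the theorem of Grove, Karcher and Ruh \cite{GKR} and Kazhdan \cite{Kaz}. The question for Lie algebras of matrices was raised by Ioos, Kazhdan and Polterovich \cite{IKP}, who answered it under irreducibility hypotheses. These results do not give uniform bounds on a lattice: an error $\varepsilon$ per site has operator norm of order $\varepsilon|\Lambda|$, and the correction is required to be local. To our knowledge the lattice problem has not been treated before, even for $\Zz/2$ or $\mathfrak{su}(2)$ on a chain of qubits. Earlier work is discussed further in Appendix 2.

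There are two difficulties. Each commutator lowers the rate of decay, and there is no exact representation around which to linearize. We deal with the second by integrating $\rho$ itself along paths in the simply connected group of $\gg$. This does not give an action, but the result is close enough to one that it can be averaged. The proofs take five steps:
\begin{description}
\item[Step 1] \emph{Newton's method.} For semisimple $\gg$, an iteration with decreasing rates reduces stability to writing the defect as a coboundary, up to a quadratic error.
\item[Step 2] \emph{Reduction to an almost parallel frame.} An approximate van Est argument produces this coboundary from an almost parallel frame over the group.
\item[Step 3] \emph{Existence of almost parallel frames.} The frame is obtained by integration along paths.
\item[Step 4] \emph{The centre.} One central charge is corrected by averaging. For two, the energy current gives an obstruction. This completes Theorem \ref{thm:main}.
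\item[Step 5] \emph{Actions of groups.} An approximate logarithm for automorphisms allows us to run the same iteration for groups, which proves Theorem \ref{thm:groups}.
\end{description}
The locality estimates used throughout are proved in Appendix 1.

Replacing the metric by $\dist^\theta$, with $0<\theta<1$, preserves polynomial growth, so both theorems also apply to stretched exponential decay. We do not treat power law decay. Also, the exact symmetries that we construct have exponential tails, even when the data have finite range.

\section*{Step 1: Newton's method}

We first need to compose operators. For $0<\mu<\lambda$, put
\[ \|T\|_{\lambda\to\mu}=\sup\{|TA|_{x,\mu}: x\in\Lambda,\ A\text{ local},\ |A|_{x,\lambda}\le1\}. \]
Note that $\|T\|_\mu\le\|T\|_{\lambda\to\mu}$. The following estimates are proved in Appendix 1. Part (c) is a Lieb--Robinson bound \cite{LR,NSY}, and part (d) is only used in Step 5.

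\begin{proposition}\label{prop:local}
There are $C$ and $p$, depending only on $c_0$, $\nu$ and an upper bound for $\lambda$, such that the following holds for $0<\delta<\lambda$.
\begin{enumerate}[(a)]
\item For a derivation $D$, we have $\|D\|_{\lambda\to\lambda-\delta}\le C\delta^{-p}\|D\|_\lambda$.
\item For an automorphism $\phi$, we have
\[ \|\phi^{\pm1}\|_{\lambda\to\lambda-\delta}\le C\delta^{-p}\|\phi\|_\lambda,\qquad
\|\phi-1\|_{\lambda\to\lambda-\delta}\le C\delta^{-p}\|\phi\|_\lambda^2\|\phi-1\|_\lambda. \]
\item Let $D(t)$, $0\le t\le1$, be a $\|\cdot\|_\lambda$-continuous path of derivations of norm at most $S$. There are automorphisms $U(t)$, independent of $\lambda$, such that $U(t)A=A+\int_0^tU(s)D(s)A\,\d s$ for local $A$, and
\[ \|U(t)\|_{\lambda-\delta}\le3\exp(CS\delta^{-p}). \]
\item One can assign to each automorphism $\phi$ a derivation $L(\phi)$, continuously for pointwise convergence and independently of $\lambda$, so that
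\[ \|\phi-1-L(\phi)\|_{\lambda-\delta}\le C\delta^{-p}\|\phi\|_\lambda^3\|\phi-1\|_\lambda^2. \]
\end{enumerate}
\end{proposition}

Let $\A^\kappa$ be the space of $A\in\A$ with $|A|_{x,\lambda}<\infty$ for all $\lambda<\kappa$. It does not depend on $x$, and $E_{B(x,n)}A\to A$ in each of these norms. The maps $T$ with $\|T\|_{\lambda\to\mu}<\infty$ for all $\mu<\lambda<\kappa$ therefore extend to $\A^\kappa$. They form a Fr\'echet algebra $\B_\kappa$, in which the derivations form a closed Lie subalgebra $\Der_\kappa$.

A \textbf{loss function} is a function $M(\delta)=\exp(C\delta^{-p})$, with $C,p>0$. We write $T=O(s)$ if, for some loss function,
\[ \|T\|_{\lambda\to\lambda-\delta}\le M(\delta)\,s\qquad(0<\delta<\lambda<\kappa). \]
The constants may depend on $c_0$, $\nu$, $K$, $\gg$ and an upper bound for $\kappa$, and on nothing else. For a family of operators the bound is meant uniformly. Splitting $\delta$ in two shows that $O(s)O(s')=O(ss')$. By (a), a derivation with $\|D\|_\kappa\le s$ is $O(s)$.

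Suppose that $D(t)$ is a continuous path in $\Der_\kappa$. We call the family $U(t)$ of (c) its \textbf{flow}. By (b), $U(t)^{\pm1}$ is bounded in $\B_\kappa$. The integral equation then shows that $U$ is Lipschitz in $\B_\kappa$, and hence that it is $C^1$ with $\dot U=UD$. If $V$ is the flow of $D'$, differentiating $UV^{-1}$ gives
\begin{equation}\label{eq:duhamel}
U(t)-V(t)=\int_0^tU(s)\big(D(s)-D'(s)\big)V(s)^{-1}\d s\;V(t).
\end{equation}
In particular flows are unique, and a $C^1$ family of paths has a $C^1$ family of flows.

Now let $\rho:\gg\to\Der_\kappa$ be linear. For a cochain $c:\wedge^q\gg\to\Der_\kappa$, define
\begin{multline}\label{eq:CE}
\d_\rho c(\xi_0,\dots,\xi_q)=\sum_i(-1)^i[\rho(\xi_i),c(\dots,\widehat{\xi_i},\dots)]\\
+\sum_{i<j}(-1)^{i+j}c([\xi_i,\xi_j],\dots,\widehat{\xi_i},\dots,\widehat{\xi_j},\dots).
\end{multline}
In general $\d_\rho^2\ne0$, but the Jacobi identities in $\gg$ and $\Der_\kappa$ give $\d_\rho R_\rho=0$. Steps 2 and 3 will prove:

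\begin{proposition}\label{prop:linear}
Let $\gg$ be compact and semisimple. If $\|\rho\|_\kappa\le K$ and $\|R_\rho\|_\kappa\le\varepsilon$, there is a linear map $\sigma:\gg\to\Der_\kappa$ with
\[ \sigma=O(\varepsilon),\qquad R_\rho-\d_\rho\sigma=O(\varepsilon^2). \]
\end{proposition}

Loss functions grow quickly, but quadratic convergence absorbs them:

\begin{lemma}\label{lem:newton}
Let $M$ be a loss function and $\kappa>\kappa'>0$. Put
\[ \delta_n=\frac{\kappa-\kappa'}{4(n+1)^2},\qquad\kappa_0=\kappa,\qquad\kappa_{n+1}=\kappa_n-\delta_n, \]
so that $\kappa_n>\kappa'':=(\kappa+\kappa')/2$. There is $a>0$ such that, if $\varepsilon\le1/a$, the numbers defined by $\varepsilon_0=\varepsilon$ and $\varepsilon_{n+1}=M(\delta_n)\varepsilon_n^2$ satisfy $M(\delta_n)\varepsilon_n\le a4^{-n}\varepsilon$.
\end{lemma}

\begin{proof}
Since $\log M(\delta_n)$ grows polynomially in $n$, the product $b=\prod_jM(\delta_j)^{2^{-j-1}}$ is finite, and $\varepsilon_n\le(b\varepsilon)^{2^n}$. If $b\varepsilon\le1/2$, this gives $\varepsilon_n\le 2^{1-2^n}b\varepsilon$. It remains to note that $4^nM(\delta_n)2^{-2^n}$ is bounded.
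\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for semisimple $\gg$]
Use Proposition \ref{prop:linear} with $K+1$ in place of $K$. The defect of $\rho-\sigma$ is
\[ (R_\rho-\d_\rho\sigma)(\xi,\eta)+[\sigma(\xi),\sigma(\eta)]=O(\varepsilon^2). \]
So there is a single loss function $M$, valid at all rates $\kappa_n$, for which we can construct inductively $\rho_0=\rho$ and $\rho_{n+1}=\rho_n-\sigma_n$ with
\[ \|R_{\rho_n}\|_{\kappa_n}\le\varepsilon_n,\qquad\|\sigma_n\|_{\kappa_{n+1}}\le M(\delta_n)\varepsilon_n\le a4^{-n}\varepsilon. \]
If $2a\varepsilon\le1$, the bound $\|\rho_n\|_{\kappa_n}\le K+1$ persists, and the induction continues. By Proposition \ref{prop:local}(a), the $\rho_n$ converge in $\Der_{\kappa''}$. The limit $\rho'$ has zero defect, and $\|\rho'-\rho\|_{\kappa''}\le2a\varepsilon$.
\end{proof}

\section*{Step 2: Reduction to an almost parallel frame}

In this step and the next, $\rho$ is as in Proposition \ref{prop:linear}, and $G$ is the simply connected Lie group of $\gg$. It is compact, and $H^2(G;\Rr)=0$. Elements of $\gg$ act on functions on $G$ as left invariant vector fields.

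Fix a finite open cover $\{O_i\}$ of $G$, depending only on $G$, and a subordinate partition of unity $\{\chi_i\}$. An \textbf{almost parallel frame} is a collection of $C^1$ maps $U_i:O_i\to\B_\kappa$, with values in the automorphisms, such that for unit vectors $\xi\in\gg$
\begin{equation}\label{eq:frame}
U_i^{\pm1}=O(1),\qquad\xi U_i=U_i\rho(\xi)+O(\varepsilon),\qquad U_i-U_j=O(\varepsilon)\ \text{ on }O_i\cap O_j.
\end{equation}

\begin{proposition}\label{prop:reduction}
If an almost parallel frame exists, then the conclusion of Proposition \ref{prop:linear} holds.
\end{proposition}

\begin{proof}
For $g\in G$, define linear operators on $\Der_\kappa$ by
\[ P(g)D=\sum_i\chi_i\,U_iDU_i^{-1},\qquad\bar P(g)D=\sum_i\chi_i\,U_i^{-1}DU_i. \]
For a fixed $D=O(s)$, the relations \eqref{eq:frame} give
\begin{equation}\label{eq:P}
\begin{gathered}
\bar PPD=D+O(\varepsilon s),\\
\xi(PD)=P[\rho(\xi),D]+O(\varepsilon s),\qquad\xi(\bar PD)=-[\rho(\xi),\bar PD]+O(\varepsilon s).
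\end{gathered}
\end{equation}
Here the terms containing $\xi\chi_i$ add up to $O(\varepsilon s)$, because $\sum_i\xi\chi_i=0$ and the $U_i$ agree up to $O(\varepsilon)$.

Using left translations, view a $\Der_\kappa$-valued $q$-form on $G$ as a function from $G$ to $q$-cochains. The de Rham differential $\d$ is then given by \eqref{eq:CE}, with $[\rho(\xi_i),\cdot\,]$ replaced by differentiation along $\xi_i$. We pass from cochains to forms and back by
\[ (\I c)(g)=P(g)c,\qquad\J\omega=\int_G\bar P(g)\omega(g)\,\d g, \]
where $\d g$ is the normalized Haar measure. Let $c=O(s)$ be a cochain and $\omega=O(s)$ a $C^1$ form. Then
\begin{equation}\label{eq:chain}
\J\I c=c+O(\varepsilon s),\qquad\d\I c=\I\d_\rho c+O(\varepsilon s),\qquad\J\d\omega=\d_\rho\J\omega+O(\varepsilon s).
\end{equation}
The first two relations are immediate from \eqref{eq:P}. For the third, integrate by parts: each component $f$ of $\omega$ satisfies
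\[ \int_G\bar P(\xi f)=-\int_G(\xi\bar P)f=\Big[\rho(\xi),\int_G\bar Pf\Big]+O(\varepsilon s). \]
Observe that the error does not involve the derivatives of $\omega$.

Choose a bi-invariant metric on $G$, and let $\Hh=\d^*\Delta^{-1}$, where $\Delta^{-1}$ is the Green operator of Hodge theory. Since $\Hh$ is invariant and has order $-1$, it is given by convolution with an integrable matrix valued function. So it acts on continuous $\Der_\kappa$-valued forms, preserving the class $C^1$ and the condition of being $O(s)$. There are no nonzero harmonic $2$-forms, hence $\omega=\d\Hh\omega+\Hh\d\omega$ for every $C^1$ scalar $2$-form. Applying continuous linear functionals, the same holds for $\Der_\kappa$-valued forms.

Write $R=R_\rho$ and set $\sigma=\J\Hh\I R$, which is $O(\varepsilon)$. Since $\d_\rho R=0$, we have $\d\I R=O(\varepsilon^2)$ by \eqref{eq:chain}. Using \eqref{eq:chain} twice more,
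\[ R=\J\I R+O(\varepsilon^2)=\J\d\Hh\I R+\J\Hh\d\I R+O(\varepsilon^2)=\d_\rho\sigma+O(\varepsilon^2).\qedhere \]
\end{proof}

\section*{Step 3: Existence of almost parallel frames}

The proof of Proposition \ref{prop:linear} is completed by:

\begin{proposition}\label{prop:frame}
For a suitable cover of $G$, independent of $\rho$ and of the spin system, an almost parallel frame exists.
\end{proposition}

\begin{proof}
Let $\theta$ be the left Maurer--Cartan form. For a smooth path $\gamma:[0,1]\to G$ starting at the identity, let $U(t)$ be the flow of $\rho(\theta(\dot\gamma(t)))$, and put $U_\gamma=U(1)$. By Proposition \ref{prop:local}, $U(t)^{\pm1}=O(1)$, provided the speed of $\gamma$ is bounded in terms of $G$.

Consider a smooth family $\gamma_s$ of such paths, and put $a=\theta(\partial_t\gamma)$ and $b=\theta(\partial_s\gamma)$. The Maurer--Cartan equation reads $\partial_sa=\partial_tb+[a,b]$. Therefore
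\[ \partial_t\big(U\rho(b)U^{-1}\big)=U\big(\rho(\partial_sa)+R_\rho(a,b)\big)U^{-1}. \]
On the other hand, \eqref{eq:duhamel} gives $\partial_sU_{\gamma_s}=\int_0^1U\rho(\partial_sa)U^{-1}\d t\;U_{\gamma_s}$. Since $b=0$ at $t=0$, we obtain
\begin{equation}\label{eq:stokes}
\partial_sU_{\gamma_s}=U_{\gamma_s}\,\rho(b|_{t=1})-\int_0^1UR_\rho(a,b)U^{-1}\d t\;U_{\gamma_s}.
\end{equation}
The last term is $O(\varepsilon)$ when $a$ and $b$ are bounded in terms of $G$.

Cover $G$ by finitely many open sets $O_i$, each relatively compact in a coordinate ball. Over that ball choose a smooth family of paths $\gamma_{i,g}$ from the identity to $g$, and define $U_i(g)=U_{\gamma_{i,g}}$. The first condition in \eqref{eq:frame} is clear. The second is \eqref{eq:stokes} for the family $\gamma_{i,g\exp(s\xi)}$.

For the third, let $g_0\in\overline{O}_i\cap\overline{O}_j$. As $G$ is simply connected, there is a smooth homotopy $\Gamma_s(t)$ with fixed end points from $\gamma_{i,g_0}$ to $\gamma_{j,g_0}$. For $g$ near $g_0$, write $\gamma_{i,g}(t)=\gamma_{i,g_0}(t)\exp\zeta_i(t)$ with $\zeta_i$ small, and similarly for $j$. Then
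\[ \Gamma_s(t)\exp\big((1-s)\zeta_i(t)+s\zeta_j(t)\big) \]
is a homotopy with fixed end points from $\gamma_{i,g}$ to $\gamma_{j,g}$. By compactness, we get such homotopies for all $g\in O_i\cap O_j$, with first derivatives bounded in terms of $G$. Along them $b|_{t=1}=0$, and integrating \eqref{eq:stokes} in $s$ yields $U_i(g)-U_j(g)=O(\varepsilon)$.
\end{proof}

\section*{Step 4: The centre}

A compact Lie algebra is the direct sum of its centre and a semisimple ideal $\mathfrak s$. We first treat a centre of dimension one.

\begin{proposition}
The Lie algebra $\mathfrak s\oplus\Rr z$ is stable.
\end{proposition}

\begin{proof}
There is nothing to prove if $\mathfrak s=0$. Otherwise, the semisimple case gives a homomorphism $\rho'$ on $\mathfrak s$ with $\|\rho'-\rho|_{\mathfrak s}\|_{\kappa''}\le C\varepsilon$. We work in $\B_{\kappa''}$. The derivation $D=\rho(z)$ satisfies $[\rho'(\xi),D]=O(\varepsilon)$ for unit vectors $\xi\in\mathfrak s$.

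Apply the constructions of Steps 2 and 3 to $\rho'$. Its defect is zero, so \eqref{eq:P} holds with no error terms. Put $D'=\int_G\bar P(g)D\,\d g$. Then
\[ [\rho'(\xi),D']=-\int_G\xi(\bar PD)\,\d g=0. \]
Moreover, for each of the paths $\gamma=\gamma_{i,g}$,
\[ U_\gamma DU_\gamma^{-1}-D=\int_0^1U[\rho'(\theta(\dot\gamma)),D]U^{-1}\d t=O(\varepsilon). \]
Conjugating by $U_\gamma^{-1}$ and averaging gives $D'-D=O(\varepsilon)$. So we can set $\rho'(z)=D'$.
\end{proof}

Suppose now that the centre has dimension at least two. Choose a homomorphism $\gg\to\Rr^2$ which sends two central elements to the standard basis. Composing it with the following examples proves the rest of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:counter}
For each even $N\ge8$ there are Hamiltonians $H$ and $Q$ on the ring $\Lambda=\Zz/N$ of qubits, with terms supported on at most three consecutive sites, such that $D_1=i\ad H$ and $D_2=i\ad Q$ have the following property. For every $\lambda>0$ there are $C_\lambda,\eta_\lambda>0$, independent of $N$, such that
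\[ \|D_1\|_\lambda,\|D_2\|_\lambda\le C_\lambda,\qquad\|[D_1,D_2]\|_\lambda\le C_\lambda/N, \]
while $\max_k\|D_k'-D_k\|_\lambda\ge\eta_\lambda$ for all commuting derivations $D_1',D_2'$.
\end{proposition}

\begin{proof}
In terms of the Pauli matrices, let $h_j=\sigma^z_j\sigma^x_{j+1}$. These are self-adjoint unitaries. Consecutive ones anticommute, and all other pairs commute. Put
\[ p_j=ih_jh_{j+1}=\sigma^z_j\sigma^y_{j+1}\sigma^x_{j+2},\qquad s_j=h_{j-1}h_jh_{j+1}-h_j,\qquad f_j=\cos(2\pi j/N), \]
and let $H=\sum_jh_j$ and $Q=\sum_jq_j$, where $q_j=f_jp_j$. The commutation rules give
\[ [H,h_j]=2i(p_j-p_{j-1}),\qquad[H,p_j]=2i(s_j-s_{j+1}). \]
By the second identity $[H,Q]=2i\sum_j(f_j-f_{j-1})s_j$, and the upper bounds follow.

The first identity says that $p_j$ is, up to a constant, the energy current. Let $\tau$ be the normalized trace, $I=\{1,\dots,N/2\}$ and $H_I=\sum_{j\in I}h_j$. The $p_j$ are orthonormal for $\tau$, so
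\begin{equation}\label{eq:current}
\sum_{j\notin I}\sum_{k\in I}\sum_l\tau(q_l[h_j,h_k])=\tau(Q[H,H_I])=2i(f_{N/2}-f_0)=-4i.
\end{equation}

Suppose that $D_1',D_2'$ commute and $\|D_k'-D_k\|_\lambda\le\eta\le1$. By \eqref{eq:density}, we can write $D_1'=i\ad H'$ and $D_2'=i\ad Q'$, where $H'=\sum h_j'$, $Q'=\sum q_j'$ and
\[ |h_j'-h_j|_{j,\lambda}\le\eta,\qquad|q_j'-q_j|_{j,\lambda}\le\eta. \]
The matrix $[Q',H']$ is central and traceless, hence zero. So the sum \eqref{eq:current} for the primed terms equals $\tau(Q'[H',H_I'])=\tau([Q',H']H_I')=0$.

To compare the two sums, note that $\tau(A_1[A_2,A_3])$ is totally antisymmetric. Let $\{x_1,x_2,x_3\}$ have diameter $m>0$. Two of the truncations $E_{B(x_k,m/3)}A_k$ then commute, and therefore
\[ |\tau(A_1[A_2,A_3])|\le4e^{-\lambda m/3}\prod_k|A_k|_{x_k,\lambda}. \]
A triple $(j,k,l)$ of diameter $m$ occurring in \eqref{eq:current} lies within distance $2m$ of one of the two ends of $I$. The number of such triples is thus at most a constant times $m^3$, independently of $N$. By trilinearity, the two sums differ by at most $C_\lambda'\eta$. Hence $\eta\ge4/C_\lambda'$.
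\end{proof}

\section*{Step 5: Actions of groups}

Now $G$ is as in Theorem \ref{thm:groups}, and no constant depends on $G$. We write $\int\d g$ for the Haar integral or, in the discrete case, for a right invariant mean. A pointwise continuous family $T(g)=O(s)$ is averaged pointwise, by $A\mapsto\int T(g)A\,\d g$. This makes sense also for a mean, because the closed balls of $|\cdot|_{x,\lambda}$ are compact convex subsets of $\A$. The average is again $O(s)$, and it is a derivation if each $T(g)$ is.

Assume $\varepsilon\le1$. We will use the condition
\begin{equation}\label{eq:poly}
\|T\|_{\kappa-\delta}\le C\delta^{-p}\varepsilon\qquad(0<\delta<\kappa),
\end{equation}
where $C$ and $p$ may change from one occurrence to the next.

\begin{lemma}\label{lem:log}
If a derivation $b$ satisfies \eqref{eq:poly}, then its time one flow is $e^b=1+b+O(\varepsilon^2)$. If $\psi$ is an automorphism and $\psi-1$ satisfies \eqref{eq:poly}, then so does $L(\psi)$, and $\psi=1+L(\psi)+O(\varepsilon^2)$.
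\end{lemma}

\begin{proof}
Since the loss in \eqref{eq:poly} is polynomial, parts (c) and (b) of Proposition \ref{prop:local} give $e^{tb}=O(1)$ for $|t|\le1$. Hence $e^b-1-b=\int_0^1(1-t)e^{tb}b^2\,\d t=O(\varepsilon^2)$.

By part (d), $L=L(\psi)$ satisfies \eqref{eq:poly}, and together with the first statement we get $\|\psi-e^L\|_{\kappa-\delta}\le M(\delta)\varepsilon^2$ for some loss function. A bound of the same kind holds for $e^{-L}\psi-1=e^{-L}(\psi-e^L)$. Applying part (b) to the automorphism $e^{-L}\psi$, we conclude that $e^{-L}\psi=1+O(\varepsilon^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
(i) Let $\psi_{g,h}=\alpha_{gh}^{-1}\alpha_g\alpha_h$. By Proposition \ref{prop:local}(b), the operator $\psi_{g,h}-1=\alpha_{gh}^{-1}(\alpha_g\alpha_h-\alpha_{gh})$ satisfies \eqref{eq:poly}. Hence so do the derivations
\[ c(g,h)=L(\psi_{g,h}),\qquad b(h)=\int c(g,h)\,\d g. \]
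Associativity gives $\psi_{gh,k}\,(\alpha_k^{-1}\psi_{g,h}\alpha_k)=\psi_{g,hk}\,\psi_{h,k}$. Expand this by Lemma \ref{lem:log} and average over $g$:
\[ b(k)+\alpha_k^{-1}b(h)\alpha_k=b(hk)+c(h,k)+O(\varepsilon^2). \]
Define $\alpha_h'=\alpha_he^{-b(h)}=\alpha_h+O(\varepsilon)$. Then
\begin{align*}
\alpha_h'\alpha_k'&=\alpha_{hk}\,\psi_{h,k}\,(\alpha_k^{-1}e^{-b(h)}\alpha_k)\,e^{-b(k)}\\
&=\alpha_{hk}\big(1+c(h,k)-\alpha_k^{-1}b(h)\alpha_k-b(k)\big)+O(\varepsilon^2)=\alpha_{hk}'+O(\varepsilon^2).
\end{align*}
The families $c$ and $b$ are pointwise continuous by Proposition \ref{prop:local}(d). By \eqref{eq:duhamel} and dominated convergence, so is $\alpha'$.

We now iterate as in Step 1, using Lemma \ref{lem:newton}. This gives families $\alpha^{(n)}$ whose defects tend to zero and which satisfy $\|\alpha_g^{(n+1)}-\alpha_g^{(n)}\|_{\kappa''}\le a4^{-n}\varepsilon$. They converge on each $\A_x$, uniformly in $g$. Hence they converge pointwise on $\A$ to a pointwise continuous family of isometric $*$-endomorphisms with $\beta_g\beta_h=\beta_{gh}$. The endomorphism $\beta_e$ is idempotent and injective, so it is the identity. Thus $\beta$ is an action, and $\|\beta_g-\alpha_g\|_{\kappa''}\le2a\varepsilon$.

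(ii) Let $\psi_g=\alpha_g^{-1}\beta_g$, $c(g)=L(\psi_g)$ and $b=\int c(g)\,\d g$. As before, $\psi_g-1$, $c(g)$ and $b$ satisfy \eqref{eq:poly}. Expanding $\psi_{gh}=(\alpha_h^{-1}\psi_g\alpha_h)\psi_h$ and averaging over $g$ gives $c(h)=b-\alpha_h^{-1}b\alpha_h+O(\varepsilon^2)$. Therefore
\[ e^{-b}\alpha_he^b=\alpha_h(1+c(h))+O(\varepsilon^2)=\beta_h+O(\varepsilon^2). \]
Iterating, we obtain derivations $b_n$ with $\|b_n\|_{\kappa''}\le a4^{-n}\varepsilon$, such that the automorphisms $\phi_n=e^{b_0}\cdots e^{b_{n-1}}$ satisfy $\phi_n^{-1}\alpha_g\phi_n\to\beta_g$ pointwise.

Choose continuous functions $f_n$ with $0\le f_n\le2^{n+2}$ and integral one, supported in $[1-2^{-n},1-2^{-n-1}]$. The path $D(t)=\sum_nf_n(t)b_n$ is continuous on $[0,1]$, and $\|D(t)\|_{\kappa''}\le4a\varepsilon$. Its flow at time $1-2^{-n}$ is $\phi_n$. So its flow $\phi$ at time one satisfies $\phi^{-1}\alpha_g\phi=\beta_g$.
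\end{proof}

One consequence is that translation invariant symmetries have no continuous moduli, in any dimension:

\begin{corollary}
Let $\Lambda=\Zz^\nu$, with the same matrix algebra at each site, and let $G$ be compact and metrizable. Consider the actions of $G$ which commute with translations and satisfy $\sup_g\|\alpha_g\|_\kappa<\infty$ for some $\kappa>0$. There is a countable set of such actions, to one of which every other is conjugate by the flow of an exponentially decaying Hamiltonian.
\end{corollary}

\begin{proof}
It is enough to fix an integer $K$ and treat the actions with $\|\alpha_g\|_\kappa\le K$, where $\kappa=1/K$. The set $Z=\{A:|A|_{0,\kappa}\le K\}$ is compact for $|\cdot|_{0,\kappa/2}$, so this norm induces the topology of $\A$ on it. An action is determined by the continuous map $(g,A)\mapsto\alpha_gA\in Z$, with $A$ in the unit ball of $\A_0$. Hence these actions form a separable space for the metric $\sup_g\|\alpha_g-\beta_g\|_{\kappa/2}$. Apply Theorem \ref{thm:groups}(ii) around each point of a countable dense subset.
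\end{proof}

\section*{Appendix 1: Locality estimates}

Here we prove Proposition \ref{prop:local}. For a finite set $X$, let $\Gamma_X$ be the compact group of products $\prod_{x\in X}u_x$ of unitaries $u_x\in\A_x$. It spans $\A_X$, and
\[ F_XZ:=E_{\Lambda\setminus X}Z=\int_{\Gamma_X}uZu^*\,\d u. \]
Averaging one site at a time gives $\|Z-F_XZ\|\le\sum_{x\in X}\sup_{u\in\Gamma_x}\|[u,Z]\|$. Hence
\begin{equation}\label{eq:comm}
\|[A,Z]\|\le2\|A\|\sum_{x\in X}\sup_{u\in\Gamma_x}\|[u,Z]\|\qquad(A\in\A_X).
\end{equation}
Letting $X$ exhaust the complement of a set $Y$, we also obtain
\begin{equation}\label{eq:tail}
\|Z-E_YZ\|\le\sum_{x\notin Y}\sup_{u\in\Gamma_x}\|[u,Z]\|,\qquad\|Z-E_YZ\|\le\sup_w\|[w,Z]\|,
\end{equation}
where $w$ runs over the local unitaries supported outside $Y$.

For finite nonempty $X$, define $|A|_{X,\lambda}$ like $|A|_{x,\lambda}$, with $B(x,r)$ replaced by the closed $r$-neighbourhood $X^r$ of $X$. All the $E_Y$ are contractions for this norm, and so is multiplication by an element of $\Gamma_X$. Since $\|A-E_YA\|\le2\dist(A,\A_Y)$, we have
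\[ |AB|_{X,\lambda}\le2|A|_{X,\lambda}|B|_{X,\lambda},\qquad|A|_{X,\lambda}\le2|A|_{x,\lambda}\quad(x\in X), \]
and
\begin{equation}\label{eq:recentre}
|A|_{x,\lambda}\le3e^{\lambda n}|A|_{B(x,n),\lambda}.
\end{equation}
The \textbf{shells} of $A$ around $x$ are $A_0=E_{B(x,0)}A$ and $A_n=E_{B(x,n)}A-E_{B(x,n-1)}A$. They add up to $A$, and $\|A_n\|\le Ce^{-\lambda n}|A|_{x,\lambda}$.

\begin{lemma}\label{lem:extend}
Suppose that $|TA|_{X,\lambda}\le S|X|^3\|A\|$ for all finite $X$ and all $A\in\A_X$. Then $\|T\|_{\lambda\to\lambda-\delta}\le C\delta^{-p}S$.
\end{lemma}

\begin{proof}
Apply the hypothesis and \eqref{eq:recentre} to each shell of $A$ around $x$. This gives
\[ |TA|_{x,\lambda-\delta}\le CS\sum_n(1+n)^{3\nu}e^{-\delta n}|A|_{x,\lambda}.\qedhere \]
\end{proof}

Enumerate $\Lambda=\{x_1,x_2,\dots\}$, and put $X_n=\{x_1,\dots,x_n\}$ and $F_n=F_{X_n}$, with $F_0=1$.

\begin{proof}[Proof of Proposition \ref{prop:local}(a)]
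Let $k_X=\int_{\Gamma_X}D(u)u^*\,\d u$, a skew-adjoint element. Substituting $wu$ for $u$ shows that $D(w)=[k_X,w]$ for $w\in\Gamma_X$. Hence $D=\ad k_X$ on $\A_X$. For a single site we have $|k_x|_{x,\lambda}\le\|D\|_\lambda$. The Leibniz rule gives $k_{X\cup\{y\}}=k_X+F_Xk_y$ for $y\notin X$. Therefore $|k_X|_{X,\lambda}\le2|X|\,\|D\|_\lambda$, and Lemma \ref{lem:extend} applies.
\end{proof}

The same computation writes $D$ as a sum of local terms:
\begin{equation}\label{eq:density}
D=\sum_j\ad(F_{j-1}k_{x_j}),\qquad|F_{j-1}k_{x_j}|_{x_j,\lambda}\le\|D\|_\lambda.
\end{equation}
On $\A_{X_n}$ only the first $n$ terms are nonzero.

\begin{proof}[Proof of Proposition \ref{prop:local}(b)]
Let $A\in\A_X$, and let $w$ be a local unitary supported outside $X^r$. By \eqref{eq:comm} with $Z=\phi^{-1}(w)$,
\[ \|[\phi(A),w]\|\le2\|A\|\sum_{x\in X}\sup_{u\in\Gamma_x}\|[\phi(u),w]\|\le4|X|\,\|A\|\,\|\phi\|_\lambda e^{-\lambda r}. \]
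By \eqref{eq:tail}, it follows that $|\phi(A)|_{X,\lambda}\le5|X|\,\|\phi\|_\lambda\|A\|$. Lemma \ref{lem:extend} gives the bound for $\phi$.

For $A$ in the unit ball of $\A_x$ and $u\in\Gamma_y$, we have
\[ \|[u,\phi^{-1}A]\|=\|[\phi(u),A]\|\le2\|\phi\|_\lambda e^{-\lambda\dist(x,y)}. \]
Summing over $y\notin B(x,r)$ and using \eqref{eq:tail}, we get $\|\phi^{-1}\|_{\lambda-\delta}\le C\delta^{-p}\|\phi\|_\lambda$. The bound for $\phi^{-1}$ now follows from the case already proved.

Finally, let $T=\phi-1$ and $v_X=\int_{\Gamma_X}T(u)u^*\,\d u$. Invariance of the Haar measure gives $\phi(A)(1+v_X)=(1+v_X)A$ for $A\in\Gamma_X$. By linearity,
\begin{equation}\label{eq:v}
TA=v_XA-\phi(A)v_X\qquad(A\in\A_X).
\end{equation}
For a product of single site unitaries we have
\[ T(u_1\cdots u_n)=\sum_j\phi(u_1\cdots u_{j-1})\,T(u_j)\,u_{j+1}\cdots u_n. \]
So $|v_X|_{X,\lambda}\le C|X|^2\|\phi\|_\lambda\|T\|_\lambda$, and \eqref{eq:v} yields
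\begin{equation}\label{eq:T}
|TA|_{X,\lambda}\le C|X|^3\|\phi\|_\lambda^2\|T\|_\lambda\|A\|\qquad(A\in\A_X).
\end{equation}
We conclude by Lemma \ref{lem:extend}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}(c)]
Let $D_n(t)=\ad k_{X_n}(t)$, where $k_{X_n}(t)$ is built from $D(t)$ as above. If $y\in X_n$ and $A\in\A_y$, then $D_nA=DA$. If $y\notin X_n$, then $[Du,A]=-[u,DA]$ for $u\in\Gamma_{X_n}$, so $D_nA=DA-F_nDA$. Thus $\|D_n(t)\|_\lambda\le2S$. These derivations are bounded, so there are automorphisms $U_n(s,t)$ with $\partial_tU_n=U_nD_n(t)$ and $U_n(s,s)=1$.

Fix $n$, $s$, a site $z$ and a local unitary $w$ supported outside $B(z,r)$. Write $U=U_n(s,t)$, and let $f_x(t)$ be the supremum of $\|[UA,w]\|$ over the unit ball of $\A_x$. On $\A_x$ we have $D_n(t)=\ad k$, where $k$ is skew-adjoint and $|k|_{x,\lambda}\le2S$. Hence
\[ \partial_t[UA,w]=[Uk,[UA,w]]-[UA,[Uk,w]]. \]
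The first term generates a conjugation by unitaries, which preserves the norm. In the second, decompose $k$ into shells around $x$ and apply \eqref{eq:comm}. This gives
\[ f_x(t)\le f_x(s)+CS\,\bigg|\int_s^t\sum_me^{-\lambda m}\sum_{y\in B(x,m)}f_y(t')\,\d t'\bigg|. \]
Put $\mu=\lambda-\delta$ and $f(t)=\sup_xe^{\mu(r-\dist(x,z))}f_x(t)$. This function is bounded, and $f(s)\le2$. The last inequality implies $f(t)\le2+CS\delta^{-p}|\int_s^tf|$. Gronwall's lemma and \eqref{eq:tail} now give
\[ \|U_n(s,t)\|_\mu\le3\exp(CS\delta^{-p}). \]

It remains to pass to the limit. For $A\in\A_z$,
\[ U_n(s,t)A-U_m(s,t)A=\int_s^tU_n(s,t')\big(D_n(t')-D_m(t')\big)Z\,\d t', \]
where $Z=U_m(t',t)A$ is uniformly bounded in $|\cdot|_{z,\mu}$. For large $n$ and $m$, the derivation $D_n-D_m$ annihilates $E_{B(z,r)}Z$. The remainder $Z-E_{B(z,r)}Z$ tends to zero in $|\cdot|_{z,\mu/2}$, uniformly, as $r\to\infty$. By (a), the $U_n(s,t)$ therefore converge pointwise, uniformly in $s$ and $t$. The limits $U(s,t)$ are $*$-endomorphisms obeying the same bound. They are automorphisms, because $U(s,t)U(t,s)=1$. For local $A$ we have $D_nA=DA$ when $n$ is large, so $U(0,t)$ satisfies the integral equation.
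\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}(d)]
Let $T=\phi-1$ and $T'=\phi^{-1}-1=-\phi^{-1}T$, so that $T=-T'-TT'$. Write $v_j=v_{\{x_j\}}$, and define
\[ L_0A=\sum_j[F_{j-1}v_j,A],\qquad L(\phi)A=\tfrac12\big(L_0A+(L_0A^*)^*\big). \]
On $\A_{X_n}$ only the first $n$ terms of the sum are nonzero. So $L(\phi)$ is a derivation, and it depends continuously on $\phi$. Since $T$ commutes with $*$, it is enough to estimate $L_0-T$.

Let $A$ be in the unit ball of $\A_y$, where $y=x_m$. Then $L_0A=\sum_{j\le m}F_{j-1}[v_j,A]$. For $j<m$ and $u\in\Gamma_{x_j}$, we have $[T(u)u^*,A]=[\phi(u),A]u^*=\phi([u,T'A])u^*$. Averaging over $u$,
\[ [v_j,A]=(F_{\{x_j\}}-1)T'A+q_j,\qquad q_j=\int_{\Gamma_{x_j}}T([u,T'A])u^*\,\d u. \]
For $j=m$, equation \eqref{eq:v} gives
\[ [v_m,A]=-T'A+q_m,\qquad q_m=(TA)v_m-TT'A. \]
Since $F_{j-1}(F_{\{x_j\}}-1)=F_j-F_{j-1}$, the sum telescopes, and
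\[ L_0A-TA=TT'A+\sum_{j\le m}F_{j-1}q_j. \]

We may assume $2\delta<\lambda$, and we let $W=\|\phi\|_\lambda^3\|T\|_\lambda^2$. By (b), we have $|T'A|_{y,\lambda-\delta}\le C\delta^{-p}\|\phi\|_\lambda\|T\|_\lambda$. Using (b) again, both $TT'A$ and $q_m$ have $|\cdot|_{y,\lambda-2\delta}$ at most $C\delta^{-p}W$.

For the other terms, let $Z_n$ be the shells of $T'A$ around $y$. For $u\in\Gamma_{x_j}$, the commutator $[u,Z_n]$ vanishes unless $x_j\in B(y,n)$. In that case both $[u,Z_n]$ and $u$ lie in $\A_{B(y,n)}$. Hence \eqref{eq:T} and \eqref{eq:recentre} give
\[ \sum_{j<m}|q_j|_{y,\lambda-2\delta}\le C\|\phi\|_\lambda^2\|T\|_\lambda\sum_n|B(y,n)|^4e^{(\lambda-2\delta)n}\|Z_n\|\le C\delta^{-p}W, \]
after increasing $C$ and $p$. Replacing $2\delta$ by $\delta$ finishes the proof.
\end{proof}

\section*{Appendix 2: Historical remarks}

Ulam \cite{Ulam} asked when an approximate homomorphism is near a true one. For compact groups, positive answers were given by Grove, Karcher and Ruh \cite{GKR} and by de la Harpe and Karoubi \cite{HK}. Kazhdan \cite{Kaz} treated amenable groups acting on Hilbert spaces. The conjugacy of nearby smooth actions of a compact group is due to Palais \cite{Pal}, with a quantitative version by Grove and Karcher \cite{GK}. The averaging formulas of Step 5 are the classical ones from this theory. What is needed in addition on a lattice is Proposition \ref{prop:local}(d), since an automorphism which is locally close to the identity need not be close to it in norm.

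For Lie algebras, the closest earlier work is that of Ioos, Kazhdan and Polterovich \cite{IKP}. They prove stability for irreducible almost representations of compact semisimple Lie algebras by matrices. Their general result also uses Newton's method, with bounds in terms of the inverse of an approximate Casimir operator. Theorem \ref{thm:main} requires no irreducibility. It does not contain their results on large spin, because our constants depend on $K$.

The technique of killing a cohomology class of degree two by integration, van Est's theorem \cite{vE} and averaging is known for structures satisfying their relations exactly. It is used in Poisson geometry by Ginzburg and Weinstein \cite{GW} and by Crainic and Fernandes \cite{CF}. Steps 2 and 3 carry it out in the presence of a defect. For integration by means of paths and their homotopies, see \cite{DK}.

On the abelian side, Lin \cite{Lin} proved that two almost commuting Hermitian contractions are near commuting ones, and Ogata \cite{Oga} proved an analogous statement for any finite number of macroscopic averages. In both cases the approximation is in operator norm and the new matrices need not be local, so there is no conflict with Proposition \ref{prop:counter}. The quantity \eqref{eq:current} is the difference between the energy currents through two cuts, to first order around infinite temperature. Rigidity properties of such currents were studied by Kapustin and Spodyneiko \cite{KSp}. A different problem, that of making the individual terms of a Hamiltonian commute, is considered in \cite{FNP}.

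The Lie algebra of local derivations of a lattice system and its flows were developed by Kapustin and Sopenko \cite{KS1}, for superpolynomial decay. They also defined anomalies of locality preserving actions on spin chains \cite{KS2}. Bols, De Roeck, De Wilde and Carvalho \cite{BDDC} classified the finite range actions of finite groups on chains. These papers concern exact symmetries. Ranard, Walter and Witteveen \cite{RWW1,RWW2} showed that, in one dimension, an approximately local automorphism is close to a strictly local one, using in \cite{RWW2} Kitaev's stability theorem for approximate $C^*$-algebras \cite{Kit}. There it is the locality that is approximate, while here it is the group law. Finally, iterations which give up a little decay at each step are familiar in many-body perturbation theory; see \cite{BHM,ADHH}.

\end{document}
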